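\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}^+}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Pure AC Spectra on Tree Graphs]{Purely AC Spectra under Weak Disorder for Quasi-Periodic Schr\"odinger Operators on Tree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

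\begin{abstract}
A quasi-periodic, or more generally ergodic, Schr\"odinger operator is extended radially to a tree of branching number $K$ and perturbed by a weak iid potential whose law has a density. We prove that the spectrum is purely absolutely continuous on every compact set of energies on which the one-dimensional Lyapunov exponent is below $\frac12\log K$. Neither Bloch--Floquet states nor arithmetic, smoothness or moment conditions are needed. We also prove that the uniqueness hypothesis in the stability criterion of Aizenman, Sims and Warzel always holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the spectral type of a radial quasi-periodic (QP) operator on a tree after a weak random potential has been added. Most of the absolutely continuous (AC) spectrum is known to survive if the one-dimensional problem is reducible. We remove this hypothesis and, for disorder with a density, exclude singular spectrum. We also find that such disorder \emph{creates} AC spectrum where the one-dimensional operator is localized, provided the localization length exceeds $2/\log K$.

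Let $S$ be an invertible, measure preserving, ergodic map of a standard probability space $(\Xi,p)$, and let $U:\Xi\to\R$ be bounded and measurable. On $\ell^2(\Z)$ consider
\begin{equation}
 H(\theta)\psi_n:=\psi_{n+1}+\psi_{n-1}+U(S^n\theta)\psi_n .
\end{equation}
In the QP case $S$ is a translation of a torus and $U$ is continuous, but we use only ergodicity. Let $\T$ be the rooted tree in which every vertex has $K\ge2$ forward neighbors, and let $|x|$ be the distance to the root $0$. The radial extension of $H(\theta)$ to $\ell^2(\T)$ and its perturbation by iid real variables $\omega_x$ are
\begin{equation}
 \widehat H(\theta)\psi_x:=\sum_{y\sim x}\psi_y+\sqrt K\,U(S^{|x|}\theta)\psi_x,
 \qquad \widehat H_\lambda(\theta,\omega):=\widehat H(\theta)+\lambda\omega .
\end{equation}
The Schr\"odinger cocycle and its Lyapunov exponent are
\begin{equation}
 A(E,\theta):=\begin{pmatrix}E-U(\theta)&-1\\1&0\end{pmatrix},\qquad
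 \gamma(E):=\inf_{n\ge1}\frac1n\int\log\|A_n(E,\theta)\|\,dp ,
\end{equation}
where $A_n(E,\theta):=A(E,S^{n-1}\theta)\cdots A(E,\theta)$.

For QP potentials and log-integrable disorder, Aizenman and Warzel \cite{AW05} proved that
\begin{equation}\label{eq:stab}
 \lim_{\lambda\to0}\big|\sigma_{\rm ac}(\widehat H_\lambda)\cap\sqrt K I\big|=\sqrt K\,|I|
\end{equation}
if $H$ has a conjugate pair of Bloch--Floquet states at almost every energy of the Borel set $I\subseteq\sigma_{\rm ac}(H)$. Here $|\cdot|$ is Lebesgue measure. Such states are bounded, so $\gamma=0$ almost everywhere on $I$. They exist almost everywhere on $\{\gamma=0\}$ for smooth one-frequency potentials at typical frequencies \cite{AK06}, but not in general \cite{Las93}. The relation \eqref{eq:stab} does not rule out singular spectrum in $\sqrt KI$.

Our main result, Theorem~\ref{thm:main}, needs only the inequality $\gamma<\frac12\log K$. Its proof uses the resonance mechanism discovered in \cite{AW13}, where AC spectrum is deduced from the slow decay of the \emph{disordered} Green function. To estimate that decay at weak disorder, \cite{DS25} proved a continuity theorem for the Green function when $U=0$. We avoid the continuity problem. If $\gamma<\frac12\log K$, the disordered equation has solutions which decay exponentially in the supremum norm. A Wronskian identity then forces the $\ell^1$-norm of the Green function on spheres to grow exponentially. This is converted into absence of singular spectrum by a first moment bound on the current, in place of the second moment argument of \cite{AW13}.

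\section{Radial ergodic operators on rooted tree graphs}

\subsection{Remarks on the spectrum without disorder}

Let $\Sigma$ be the almost-sure spectrum of $H(\theta)$, and let $\mathcal Z:=\{E:\gamma(E)=0\}\subseteq\Sigma$. Write $H^+(\theta)$ for the restriction of $H(\theta)$ to $n\ge0$. The operator $\widehat H(\theta)$ is a direct sum of copies of $\sqrt KH^+(S^k\theta)$, $k\ge0$. By Kotani theory, $\sqrt K\mathcal Z$ is therefore an essential support of its AC spectrum. We use the following part of that theory.

\begin{proposition}[\cite{Kot84,Sim83}]\label{prop:kotani}
For almost every $E\in\mathcal Z$, the Weyl function $m_+(\theta):=(H^+(\theta)-E-i0)^{-1}(0,0)$ solves
\begin{equation}\label{eq:cocycle}
 \Gamma(\theta)=\frac1{U(\theta)-E-\Gamma(S\theta)} ,
\end{equation}
with $\Im m_+>0$ almost surely and $\int(\Im m_+)^{-1}dp<\infty$.
\end{proposition}

\subsection{Earlier results on weak disorder}

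The result of \cite{AW05} rests on the following criterion. We quote it without proof and use it only for Corollary~\ref{cor:general}.

\begin{proposition}[{\cite[Section~2]{ASW06}}]\label{prop:asw}
Let $\E\log(1+|\omega_0|)<\infty$. Suppose that for almost every $E\in\mathcal Z$ the equation \eqref{eq:cocycle} has a unique measurable solution with $\Im\Gamma\ge0$. Then \eqref{eq:stab} holds for every Borel set $I\subseteq\mathcal Z$.
\end{proposition}

For $U=0$, pure AC spectrum inside $(-2\sqrt K,2\sqrt K)$ is due to Klein \cite{Kl98}. Other proofs are in \cite{FHS07,JL26}, and \cite{KLW12} extends it to trees of finite cone type. For disorder of full support, \cite{AW13} found AC spectrum throughout $|E|<K+1$, without purity. The strongest weak-disorder result known to us is that of Drogin and Smart \cite{DS25}. It gives purity on compact subsets of $|E|<K+1$ for $U=0$, assuming a fourth moment and a regularity condition on the density. Resonances have also been used at large $K$ \cite{AL25} and on hyperbolic lattices \cite{BO26}. We know of no earlier purity result for an aperiodic radial background.

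\section{The Lyapunov threshold and the main result}

The function $\gamma$ is upper semicontinuous, so the set
\begin{equation}
 \mathcal D:=\big\{E\in\R:\ \gamma(E/\sqrt K)<\tfrac12\log K\big\}
\end{equation}
is open. It contains $\sqrt K\mathcal Z$.

\begin{theorem}\label{thm:main}
For every compact $I\subset\mathcal D$ there is $\varepsilon>0$ with the following property. If $\{v_x\}_{x\in\T}$ are iid with an absolutely continuous law and
\begin{equation}\label{eq:small}
 \PP(|v_0|>\varepsilon)\le\varepsilon ,
\end{equation}
then for almost every $(\theta,v)$ the operator $\widehat H(\theta)+v$ has no singular spectrum in $I$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\omega_0$ have an absolutely continuous law, and let $O$ be open with compact closure in $\mathcal D$. For all sufficiently small $\lambda\neq0$, almost surely $\widehat H_\lambda$ has purely AC spectrum in $O$, and
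\begin{equation}\label{eq:incl}
 \sigma_{\rm ac}(\widehat H_\lambda)\supseteq O\cap\big(\sqrt K\,\Sigma+\lambda\operatorname{supp}\omega_0\big).
\end{equation}
Moreover, \eqref{eq:stab} holds for every Borel set $I\subseteq\{E\in\Sigma:\gamma(E)<\frac12\log K\}$.
\end{corollary}

A second, independent result concerns the hypothesis of Proposition~\ref{prop:asw}.

\begin{theorem}\label{thm:unique}
For almost every $E\in\mathcal Z$, the equation \eqref{eq:cocycle} has, up to null sets, exactly one measurable solution with $\Im\Gamma\ge0$.
\end{theorem}

With Proposition~\ref{prop:asw}, it removes the Bloch--Floquet condition from the theorem of \cite{AW05} also for laws without a density.

\begin{corollary}\label{cor:general}
If $\E\log(1+|\omega_0|)<\infty$, then \eqref{eq:stab} holds for every Borel set $I\subseteq\mathcal Z$.
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item For the almost Mathieu potential $U(\theta)=u\cos\theta$ at any irrational frequency, $\gamma=\max\{0,\log(|u|/2)\}$ on $\Sigma$ \cite{BJ02}. Without disorder there is no AC spectrum for $|u|>2$. With weak disorder having a density, the spectrum is purely AC in a neighborhood of $\sqrt K\Sigma$ for all $|u|<2\sqrt K$.
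\item For $U=0$ one has $\mathcal D=(-K-1,K+1)$. On the rooted tree, Theorem~\ref{thm:main} thus gives the delocalization statement of \cite{DS25} with no condition on the moments or on the shape of the density.
\item The constant $\frac12\log K$ cannot be increased. For $U=0$ and weak Gaussian disorder, the spectrum is pure point on compact subsets of $|E|>K+1$ \cite{A94}.
\item We do not prove localization outside $\mathcal D$ for general $U$, nor purity for singular laws.
\end{enumerate}
\end{remarks}

\section{Uniqueness of the covariant solution without reducibility}

As in \cite{AW05}, a second solution of \eqref{eq:cocycle} forces a degeneracy of the cocycle. Gap labels are not available for measurable conjugacies, so we count the degenerate energies by separability. The comparison of energies at distance of order $1/n$ is in the spirit of \cite{ALS10}.

\begin{lemma}\label{lem:countable}
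There are at most countably many $E\in\R$ for which some square integrable $B:\Xi\to SL(2,\R)$ satisfies
\begin{equation}\label{eq:cob}
 A(E,\theta)=\pm B(S\theta)B(\theta)^{-1}\quad\text{a.e.},
\end{equation}
where the sign may depend on $\theta$.
\end{lemma}

\begin{proof}
Suppose there are uncountably many, and choose one $B$ for each. Since $\R\times L^2$ is separable, there are such pairs with $(E_k,B_k)\to(E,B)$ and $t_k:=E_k-E\ne0$. Let $(a,b)$ be the first row of $B$. Then
\[
 B(S\theta)^{-1}A(E_k,\theta)B(\theta)=\pm\big(1+t_kQ(\theta)\big),\qquad
 Q:=\begin{pmatrix}ab&b^2\\-a^2&-ab\end{pmatrix},
\]
and $\|Q\|=Q_{12}-Q_{21}=a^2+b^2$ is positive and integrable. By the ergodic theorem one can choose integers $n_k\to\infty$ with
\[
 s_k:=|t_k|\sum_{j<n_k}\|Q(S^j\theta)\|\to\tfrac12\quad\text{a.e.}
\]
Put $X_k:=B(S^{n_k}\theta)^{-1}A_{n_k}(E_k,\theta)B(\theta)$. Expanding the product of the factors $1+t_kQ(S^j\theta)$ gives
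\[
 |(X_k)_{12}-(X_k)_{21}|\ge s_k-2(e^{s_k}-1-s_k)\to\tfrac72-2\sqrt e>0 .
\]
But \eqref{eq:cob} at $E_k$ gives $X_k=\pm(B^{-1}B_k)(S^{n_k}\theta)\,(B_k^{-1}B)(\theta)$. Since $S$ preserves $p$, the off-diagonal entries of $X_k$ tend to zero in measure. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Take $E$ as in Proposition~\ref{prop:kotani} and set
\[
 B:=\frac1{\sqrt{\Im m_+}}\begin{pmatrix}\Im m_+&-\Re m_+\\0&1\end{pmatrix}.
\]
By \eqref{eq:cocycle}, $|m_+|^2/\Im m_+=1/\Im m_+\circ S$, so $B$ is square integrable. Equation \eqref{eq:cocycle} says that $A(E,\theta)$ maps the complex line through $(-\Gamma(\theta),1)$ to the line through $(-\Gamma(S\theta),1)$. Hence $B(S\theta)^{-1}A(E,\theta)B(\theta)$ fixes the line through $(-i,1)$, and is a rotation, by an angle $\varphi(\theta)$ say.

Let $\Gamma$ be a second solution. By ergodicity $\Gamma\ne m_+$ almost everywhere. In the frame $B$ its line passes through $(-w,1)$, where $w=(\Gamma-\Re m_+)/\Im m_+$. The number $\zeta:=(w-i)/(w+i)$ is finite and nonzero, and $\zeta(S\theta)=e^{2i\varphi(\theta)}\zeta(\theta)$ for a suitable orientation of angles. Multiply $B$ on the right by a measurable rotation which makes $\zeta$ positive. Then $e^{2i\varphi}=1$, which is \eqref{eq:cob}. By Lemma~\ref{lem:countable} this happens for at most countably many $E$.
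\end{proof}

\section{The Green function at real energies}

\subsection{Recursion and transfer matrices}

From now on the $v_x$ are iid with density $\rho$, and $V_x:=\sqrt KU(S^{|x|}\theta)+v_x$. The symbols $\PP$ and $\E$ refer to $v$ at fixed $\theta$, while ``almost surely'' refers to $(\theta,v)$. We write $\N_x$ for the set of forward neighbors of $x$, $x_-$ for its backward neighbor, and $\T_x$ for the forward subtree rooted at $x$.

For $z=E+i\eta$ with $\eta>0$, let $G(x,y)$ be the Green function of $\widehat H(\theta)+v$. Let $\Gamma_x$ be the Green function at $(x,x)$ of its restriction to $\T_x$. With the convention $G(0,0_-):=-1$, the resolvent identity gives
\begin{gather}
 \Gamma_x=\Big(V_x-z-\sum_{y\in\N_x}\Gamma_y\Big)^{-1},\qquad G(0,x)=-\Gamma_x\,G(0,x_-),\label{eq:rec}\\
 \Im\Gamma_x=|\Gamma_x|^2\Big(\eta+\sum_{y\in\N_x}\Im\Gamma_y\Big).\label{eq:ward}
\end{gather}
The law of $\Gamma_x$ at $\theta$ is that of $\Gamma_0$ at $S^{|x|}\theta$, and disjoint subtrees give independent variables.

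Call $E$ \emph{regular} if almost surely all $\Gamma_x(E+i0)$ exist and are finite and nonzero. By the boundary theory of Herglotz functions and Fubini's theorem, almost every $E$ is regular. Call a regular $E$ \emph{real} if $\Gamma_0(E+i0)\in\R$ almost surely. At a fixed regular energy, statements about all $\theta$ refer to an invariant set of full measure.

Fix a ray $0=x_0,x_1,\dots$. The \emph{side neighbors} of $x_j$ are the $K-1$ elements of $\N_j:=\N_{x_j}\setminus\{x_{j+1}\}$. The \emph{data of site $j$} consist of $v_{x_j}$ and of the values of $v$ on the subtrees $\T_y$, $y\in\N_j$. The data of different sites are independent. They determine
\[
 W_j:=z-V_{x_j}+\sum_{y\in\N_j}\Gamma_y .
\]
By \eqref{eq:rec}, $\PP(|\Gamma_x|\ge R)\le\sup_a\PP(|v_0-a|\le1/R)$, which tends to zero as $R\to\infty$. Using \eqref{eq:rec} once more, at each regular $E$
\begin{equation}\label{eq:tight}
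 \Gamma_x,\ 1/\Gamma_x,\ W_j\ \text{ are tight, uniformly in }x,\ j,\ \theta\text{ and }\eta\in[0,1].
\end{equation}

At a real energy and $\eta=0$, put $\psi_j:=G(0,x_j)$, $\psi_{-1}:=-1$ and $\Psi_j:=(\psi_j,\psi_{j-1})^T$. All $\psi_j$ are real and nonzero, and
\begin{equation}\label{eq:transfer}
 \Psi_{j+1}=g_j\Psi_j,\qquad g_j:=\begin{pmatrix}W_j&-1\\1&0\end{pmatrix},\qquad
 \Psi_j=\psi_{j-1}\begin{pmatrix}-\Gamma_{x_j}\\1\end{pmatrix}.
\end{equation}
We shall use that $\|g_j\|\le|W_j|+1$, and that $\|M^{-1}\|=\|M\|\ge1$ for $M\in SL(2,\R)$.

\subsection{Resonant energies}

For $x\neq 0$, let $a_x$, $\tau_x$, $\sigma_x$ be the Green function of the restriction to $\T\setminus\T_x$ at $(0,0)$, $(0,x_-)$, $(x_-,x_-)$. Put $(a_0,\tau_0,\sigma_0):=(0,1,0)$. Schur's formula gives
\begin{equation}\label{eq:schur}
 \frac1{G(x,x)}=\frac1{\Gamma_x}-\sigma_x=:v_x-F_x,\qquad \Gamma_0=a_x+\tau_x^2\,G(x,x),
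\end{equation}
where $F_x$ does not depend on $v_x$.

For $x=x_k$, the numbers $a_x,\tau_x,\sigma_x$ are entries of the inverse of the Jacobi matrix with diagonal $-W_0,\dots,-W_{k-1}$ and unit off-diagonal entries. At a real energy the $W_j$ are real and independent and have densities, so this matrix is almost surely invertible. Hence $a_x,\tau_x,\sigma_x$ have real boundary values. Also $\tau_x\neq0$, since up to sign it is the reciprocal of the determinant.

\begin{definition}
A real energy $E$ is \emph{resonant} if, for some $x$, the event $\rho(F_x(E+i0))>0$ has positive probability in $(\theta,v)$.
\end{definition}

The next lemma combines the zero-one law of \cite{AW13} with spectral averaging \cite{SW86}.

\begin{lemma}\label{lem:sing}
If almost no $E\in I$ is resonant, then almost surely $\widehat H(\theta)+v$ has no singular spectrum in $I$.
\end{lemma}

\begin{proof}
For regular $E$, let $r(\theta):=\PP(\Im\Gamma_0(E+i0)=0)$. By \eqref{eq:ward}, $r(\theta)=r(S\theta)^K\le r(S\theta)$. So $r$ is invariant, hence constant, and equals $0$ or $1$. If $E$ is not real, then $\Im\Gamma_y(E+i0)>0$ almost surely for all $y$, and $F_x$ cannot have a real boundary value.

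Fix $x$. Let $\mathcal R$ be the set of $E\in I$ at which $F_x(E+i0)$ exists, is real, and lies in $\{\rho>0\}$. This set does not depend on $v_x$, and by Fubini's theorem $|\mathcal R|=0$ almost surely. Let $\mu_x$ be the spectral measure of $\delta_x$. Its singular part is carried by the energies where $|G(x,x)|\to\infty$, that is, where $F_x(E+i0)=v_x$. Since $\rho(v_x)>0$ almost surely, the singular part in $I$ is carried by $\mathcal R$. The spectral averaging identity $\int\mu_x(\mathcal R)\,dv_x=|\mathcal R|=0$ completes the proof.
\end{proof}

At a resonant energy $\Gamma_0$ has full support, even if the disorder is bounded.

\begin{lemma}\label{lem:full}
If $E$ is resonant, then for almost every $\theta$ there is $c(\theta)>0$ such that the law of $\Gamma_0(E+i0)$ dominates $c(\theta)(1+t^2)^{-1}dt$.
\end{lemma}

\begin{proof}
Call a real random variable \emph{full} if its law dominates a positive multiple of $(1+t^2)^{-1}dt$. Call it \emph{heavy} if its law dominates $c\,t^{-2}1_{|t|\ge R}\,dt$ for some $c,R>0$.

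The sum of two independent heavy variables is full. Indeed, in the convolution at $t$, integrate only over $s$ of sign opposite to $t$ with $R\le|s|\le R+1$. This gives the lower bound $c^2(R+1)^{-2}(|t|+R+1)^{-2}$. Fullness is preserved by a change of sign, by inversion, and by the addition of an independent real variable. Since $K\ge2$, \eqref{eq:rec} shows that $\Gamma_0$ is full at $\theta$ whenever it is heavy at $S\theta$. Full variables are heavy. By ergodicity, it therefore suffices to show that $\Gamma_0$ is heavy for a set of $\theta$ of positive measure.

Take $x$ as in the definition of resonance and write $1/\Gamma_x=v_x-F^+$, so that $F_x=F^++\sigma_x$. The variable $F^+$ has a density, because the $\Gamma_y$ do. Hence $1/\Gamma_x$ has the density $h(t)=\E\rho(t+F^+)$. As a convolution of two nonnegative integrable functions, $h$ is lower semicontinuous. By independence $\E h(\sigma_x)=\E\rho(F_x)$, and this is positive on a set of $\theta$ of positive measure.

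For such $\theta$, condition on $v$ outside $\T_x$. If $h(\sigma_x)>0$, then $1/\Gamma_x-\sigma_x$ has a density bounded below near zero. By \eqref{eq:schur}, $\Gamma_0$ is then conditionally heavy. The constants $c,R$ can be taken uniform on an event of positive probability, so $\Gamma_0$ is heavy.
\end{proof}

\section{Decaying solutions and the tunneling amplitude}

\subsection{Solutions which avoid bad vertices}

A \emph{solution up to level $N$} is a real function $\phi$ on $\{|x|\le N\}\cup\{0_-\}$ such that
\begin{equation}\label{eq:sol}
 \sum_{y\in\N_x}\phi(y)=(E-V_x)\phi(x)-\phi(x_-),\qquad |x|<N .
\end{equation}
Write $\Phi(x):=(\phi(x),\phi(x_-))^T$. The right side of \eqref{eq:sol} may be divided among the forward neighbors at will. We use this freedom in a block argument of the kind familiar from multiscale analysis.

\begin{lemma}\label{lem:prune}
Let $I\subset\mathcal D$ be compact. There are $L\ge2$ and $\varepsilon,\delta>0$, and for each $E\in I$ a function $\Lambda$ on $\Xi$ with bounded logarithm and $\int\log\Lambda\,dp\le-\delta L$, such that the following holds under \eqref{eq:small}.

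Let $N$ be a multiple of $L$. Suppose each $x$ with $|x|=N$ is declared bad on an event which is determined by $v$ on $\T_x$ and has probability at most $K^{-2L}$. Then, with probability at least $\frac12$, every $\Phi(0)\in\R^2$ extends to a solution up to level $N$ such that, for $|x|=N$,
\[
 \Phi(x)=0\ \text{ if $x$ is bad},\qquad \|\Phi(x)\|\le\Lambda_N(\theta)\|\Phi(0)\| .
\]
Here $\Lambda_N(\theta):=\prod_{0\le k<N/L}\Lambda(S^{kL}\theta)$.
\end{lemma}

\begin{proof}
\emph{One block.} Suppose $|v_x|\le\varepsilon\le1$ for $|x|<L$, and mark one vertex $x^*$ of level $L$. At the levels $|x|<L-2$, divide the right side of \eqref{eq:sol} equally. With $\Delta:=\operatorname{diag}(1,\sqrt K)$, this means that for $y\in\N_x$
\[
 \Phi(y)=K^{-1/2}\,\Delta\,A\Big(\frac{E-v_x}{\sqrt K},S^{|x|}\theta\Big)\,\Delta^{-1}\,\Phi(x).
\]
Take $\varepsilon$ small, depending on $L$. Then the product of the $L-2$ matrices $A$ along any path differs from $A_{L-2}(E/\sqrt K,\theta)$ by at most $1$ in norm. Its norm is thus at most $2\|A_{L-2}\|\le C\|A_L\|$.

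At the levels $L-2$ and $L-1$, give the whole right side to one forward neighbor off the path to $x^*$, and zero to the others. Then $\Phi(x^*)=0$, and for all $|x|=L$
\begin{equation}\label{eq:block}
 \|\Phi(x)\|\le\Lambda(\theta)\|\Phi(0)\|,\qquad \Lambda(\theta):=C_0K^{-L/2}\|A_L(E/\sqrt K,\theta)\| .
\end{equation}
The constant $C_0$ depends only on $K$, $I$ and $\|U\|_\infty$.

\emph{Choice of constants.} By upper semicontinuity, $\gamma(E/\sqrt K)<\frac12\log K-2\delta$ on $I$ for some $\delta>0$. The continuous functions $L^{-1}\int\log\|A_L(E/\sqrt K,\theta)\|\,dp$ decrease to $\gamma(E/\sqrt K)$ along $L=2^k$. By compactness they satisfy the same bound on $I$ for large $k$. Fix such an $L$ with $\log C_0\le\delta L$. Then $\int\log\Lambda\,dp\le-\delta L$. Choose $\varepsilon$ as required above, with $\varepsilon\le\frac12K^{-3L}$.

\emph{Iteration.} Going backwards from level $N$, call a vertex $x$ of level $kL<N$ bad in either of two cases:
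\begin{itemize}
\item $|v_y|>\varepsilon$ for some $y\in\T_x$ with $|y|<(k+1)L$;
\item at least two vertices of $\T_x$ of level $(k+1)L$ are bad.
\end{itemize}
Badness depends only on the forward subtree. By induction its probability is at most
\[
 K^L\varepsilon+\tfrac12K^{2L}K^{-4L}\le K^{-2L}\le\tfrac12 .
\]
If the root is not bad, construct $\phi$ block by block. At a vertex which is not bad, use the one-block construction, marking the bad descendant if there is one. At a bad vertex we then have $\Phi=0$, and we continue $\phi$ by zero.
\end{proof}

\subsection{The Wronskian bound}

At a real energy define
\[
 Z_N(\theta):=\E\,\|g_{N-1}\cdots g_0\|^{-1} .
\]
We have $Z_N\le1$, and $\inf_\theta Z_N>0$ by \eqref{eq:tight}. The relevance of $\ell^1$-summability, and of the $\ell^\infty$-spectrum when $U=0$, was pointed out in \cite{AW13}. The next proof links the two.

\begin{proposition}\label{prop:Z}
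Let $I,L,\varepsilon,\delta$ be as in Lemma~\ref{lem:prune}, assume \eqref{eq:small}, and let $E\in I$ be real. Then for all large multiples $N$ of $L$
\begin{equation}\label{eq:Z}
 \int\log Z_N\,dp\ \ge\ -N\log K+\tfrac12\delta N .
\end{equation}
\end{proposition}

\begin{proof}
Declare $x$ with $|x|=N$ bad if $\rho(v_x)>R$ or $|1/\Gamma_x|>R$, and good otherwise. By \eqref{eq:tight}, we can fix $R$, independent of $N$ and $\theta$, so that $x$ is bad with probability at most $K^{-2L}$.

By \eqref{eq:rec}, the function $G(0,\cdot\,;E+i0)$ solves \eqref{eq:sol}. Let $\Psi(x)$ be the corresponding vectors. For any other solution, \eqref{eq:sol} gives
\[
 \det\big(\Psi(x),\Phi(x)\big)=\sum_{y\in\N_x}\det\big(\Psi(y),\Phi(y)\big).
\]
Take the solution of Lemma~\ref{lem:prune}, with $\Phi(0)$ a unit vector orthogonal to $\Psi(0)$. With probability at least $\frac12$ we obtain
\[
 \|\Psi(0)\|\le\Lambda_N\sum_{|x|=N,\ x\text{ good}}\|\Psi(x)\| .
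\]
For $0<s<1$ the function $t^s$ is subadditive. By the symmetry of the tree,
\begin{equation}\label{eq:frac}
 \tfrac12\Lambda_N^{-s}\le K^N\,\E\Big[\big(\|\Psi_N\|/\|\Psi_0\|\big)^s;\ x_N\text{ good}\Big].
\end{equation}

Let $M:=g_{N-1}\cdots g_0$ and $t:=1/\Gamma_{x_N}$. By \eqref{eq:transfer}, $\Psi_N$ is parallel to $(-1,t)^T$. Hence, if $x_N$ is good,
\[
 \frac{\|\Psi_N\|}{\|\Psi_0\|}=\frac{\sqrt{1+t^2}}{\|M^{-1}(-1,t)^T\|}\le\frac{1+R}{\|M\|\,|f_1-f_2t|},
\]
where $f$ is a unit vector depending only on $M$. The potential on $\T_{x_N}$ is independent of $M$. Restricted to the good event, the law of $t$ is supported in $[-R,R]$ and has density at most $R$. The integral $\int_{-R}^R|f_1-f_2t|^{-s}dt$ is bounded uniformly in $f$. So \eqref{eq:frac} and Jensen's inequality give
\[
 \Lambda_N^{-s}\le CK^N\,\E\|M\|^{-s}\le CK^NZ_N^s ,
\]
with $C$ independent of $N$ and $\theta$. Therefore $\int\log Z_N\,dp\ge\delta N-(N\log K+\log C)/s$. Choose $s$ with $(1/s-1)\log K\le\delta/4$, and then take $N$ large.
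\end{proof}

\section{Proof of the main result}

\subsection{The current along a ray}

In this section $E$ is a real energy and $0<\eta\le1$. The symbols $W_j,g_j,\psi_j,\Psi_j$ always denote boundary values at $E$. At $z=E+i\eta$ we set
\[
 \psi_j^\eta:=G(0,x_j),\qquad X_x:=\eta+\Im\Gamma_x,\qquad Y_j:=\eta+\sum_{y\in\N_j}\Im\Gamma_y .
\]
The variable $Y_j$ is determined by the data of site $j$.

\begin{lemma}\label{lem:flux}
For all $n$, $\theta$ and $\eta$,
\begin{equation}\label{eq:flux}
 \E\left[\frac{|\psi_n^\eta|^2Y_n+|\psi_{n+1}^\eta|^2Y_{n+1}}{\sum_{j=0}^{n+1}|\psi_j^\eta|^2Y_j}\right]\le K^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $J(x):=|G(0,x_-)|^2\Im\Gamma_x$. By \eqref{eq:rec} and \eqref{eq:ward},
\[
 J(x)=\eta|G(0,x)|^2+\sum_{y\in\N_x}J(y).
\]
Thus $\sum_{|x|=n}J(x)\le J(0)$, and $\E[J(x_n)/J(0)]\le K^{-n}$ by symmetry. Also $J(x_j)=|\psi^\eta_j|^2Y_j+J(x_{j+1})$. Hence $J(x_n)/J(0)$ arises from the fraction in \eqref{eq:flux} by adding $J(x_{n+2})\geq 0$ to numerator and denominator. This can only increase the fraction.
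\end{proof}

As in \cite{AW13}, we measure $\Im\Gamma$ against a quantile. For $0<\beta\le\frac12$ let
\[
 q(\theta):=\sup\{t:\PP(X_0\ge t)\ge\beta\}\in[\eta,\eta+\eta^{-1}],\qquad q_j:=q(S^j\theta).
\]
Then $\PP(X_0>q)\le\beta\le\PP(X_0\ge q)$. Since $\max_{y\in\N_j}X_y\le Y_j\le\sum_{y\in\N_j}X_y$,
\begin{equation}\label{eq:Yq}
 \PP(Y_j>Kq_{j+1})\le(K-1)\beta,\qquad \PP(Y_j\ge q_{j+1})\ge\beta .
\end{equation}
By \eqref{eq:tight} there is $b>0$, independent of $\theta$ and $\eta$, with $\PP(|\Gamma_0(z)|^2<e^{-b})\le\beta/2$. By \eqref{eq:ward}, $X_0\ge|\Gamma_0(z)|^2\max_{y\in\N_0}X_y$, where the maximum is over all forward neighbors of the root. Hence $\PP(X_0\ge e^{-b}q_1)\ge1-(1-\beta)^2-\beta/2\ge\beta$, and so
\begin{equation}\label{eq:qstep}
 q_{j+1}\le e^bq_j .
\end{equation}
The quantile may vary strongly with $\theta$ as $\eta\to0$. We control this by a form of Pliss's lemma \cite{Pl72}.

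\begin{lemma}\label{lem:pliss}
Let $T$ preserve a probability measure, and let $a$ be bounded and measurable with $a\circ T\le a+b'$, where $b'\ge0$. For each $m\ge1$, with probability at least $1/(b'+1)$,
\[
 a\circ T^i\le a\circ T^m+(m-i)\quad\text{for all }0\le i\le m .
\]
\end{lemma}

\begin{proof}
Let $D_m:=\max_{0\le i\le m}\big(a\circ T^i-(m-i)\big)-a\circ T^m\ge0$. Then $D_m=\max\{u,0\}$, where
\[
 u:=D_{m-1}+a\circ T^{m-1}-a\circ T^m-1\ge-(b'+1).
\]
Thus $D_{m-1}\circ T\le D_m\le u+(b'+1)1_{\{D_m=0\}}$. Integration gives the claim.
\end{proof}

\subsection{Exclusion of resonant energies}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L,\varepsilon,\delta$ from Lemma~\ref{lem:prune}. By Lemma~\ref{lem:sing}, it suffices to show that no $E\in I$ is resonant. Suppose that $E\in I$ is resonant. We construct an event on which $\psi$ is roughly as large at the far end of a long segment as anywhere before it. Its probability will be too large for \eqref{eq:flux}.

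\smallskip\noindent\emph{Step 1: Connectors.}
There are $R_1>0$ and $\kappa\in(0,1]$ such that, for all $\theta$, $j$ and unit vectors $f,u$,
\begin{equation}\label{eq:conn}
 \PP\big(|W_j|\le R_1,\ |W_{j+1}|\le R_1,\ |\langle f,g_{j+1}g_ju\rangle|\ge\kappa\big)\ge\tfrac34 .
\end{equation}
Indeed,
\[
 \langle f,g_{j+1}g_ju\rangle=f_1u_1W_jW_{j+1}+f_2u_1W_j-f_1u_2W_{j+1}-f_1u_1-f_2u_2
\]
is a nonzero polynomial in $(W_j,W_{j+1})$. Write $W_j=w-v_{x_j}$ and $W_{j+1}=w'-v_{x_{j+1}}$, and condition on $(w,w')$. The probability that the polynomial has modulus at most $\kappa$ is upper semicontinuous in $(f,u,w,w')$, and decreases to zero as $\kappa\downarrow0$. By Dini's theorem the convergence is uniform on compact sets. Now \eqref{eq:tight} gives \eqref{eq:conn}. Put $C_1:=(R_1+1)^2$.

\smallskip\noindent\emph{Step 2: Constants.}
Fix a multiple $N$ of $L$ so large that \eqref{eq:Z} holds and
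\begin{equation}\label{eq:N}
 e^{\delta N/4}\kappa^2\ge4eC_1^3 .
\end{equation}
Put $\ell:=N+2$. Fix the quantile level $\beta$ so that $NK\beta\le\frac14\inf_\theta Z_N$. In particular $2K\beta\le\frac14$. Fix $R$ so that $\PP(|W_j|>R)\le\beta/2$ for all $j$ and $\theta$. Call site $j$ \emph{tame} if $|W_j|\le R$ and $Y_j\le Kq_{j+1}$. By \eqref{eq:Yq}, a site fails to be tame with probability at most $K\beta$.

Let $n:=m\ell$. The integer $m$ will be taken large, and then $\eta$ small. None of the constants $c_0,c_1,c_2,p_0$ below depends on $m$ or $\eta$.

\smallskip\noindent\emph{Step 3: Aligned blocks.}
Divide the sites $0,\dots,n-1$ into $m$ cells. Cell $i$ consists of the \emph{connector} $\{i\ell,i\ell+1\}$ and the \emph{block} of the next $N$ sites. Let $M_i$ be the ordered product of the $g_j$ over this block. Put
\[
 \Pi:=\prod_{i<m}\|M_i\|,\qquad P_j:=g_{j-1}\cdots g_0,\qquad \mathbf Z_m(\theta):=\prod_{i<m}Z_N(S^{i\ell+2}\theta).
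\]
Let $u_i$ be the unit vector along $P_{i\ell}(1,0)^T$. Let $f_i$ be a unit vector, determined by $M_i$, with $\|M_iw\|\ge\|M_i\|\,|\langle f_i,w\rangle|$ for all $w$. Let $\mathcal A$ be the event that all $n$ sites are tame and that, for each $i$, the $i$-th connector satisfies the conditions in \eqref{eq:conn} with $(f,u)=(f_i,u_i)$.

Condition on the data of all blocks and reveal the connectors in order. Both $f_i$ and $u_i$ are known before the $i$-th connector is revealed. So each connector meets its requirements with conditional probability at least $\frac34-2K\beta\ge\frac12$. The blocks are independent, and since $\|M_i\|^{-1}\le1$,
\[
 \E\big[\|M_i\|^{-1};\text{ block $i$ is tame}\big]\ge Z_N(S^{i\ell+2}\theta)-NK\beta\ge\tfrac12Z_N(S^{i\ell+2}\theta).
\]
It follows that
\begin{equation}\label{eq:A}
 \E[\Pi^{-1};\mathcal A]\ge4^{-m}\mathbf Z_m(\theta).
\end{equation}
On $\mathcal A$ we have, for $0\le j\le n$,
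\begin{equation}\label{eq:norms}
 \kappa^m\Pi\le\|P_n\|\le C_1^m\Pi,\qquad \|P_j\|,\ \|P_nP_j^{-1}\|\le(R+1)^\ell C_1^m\Pi .
\end{equation}
The lower bound follows by tracking the vector $(1,0)^T$. For the upper bounds, a complete cell contributes at most $C_1\|M_i\|$, and an incomplete one at most $(R+1)^\ell$.

\smallskip\noindent\emph{Step 4: The resonance.}
Let $\mathcal B$ be the event that $|W_j|\le R$ and $Y_j\ge q_{j+1}$ for $j=n,n+1$. It is independent of the data of the cells, and $\PP(\mathcal B)\ge\beta^2/4$ by \eqref{eq:Yq}. Let $e_*$ be a unit vector with $\|P_n^{-1}e_*\|=\|P_n\|^{-1}$. Let $\mathcal C$ be the event that the lines through $\Psi_n$ and $e_*$ form an angle of at most $\|P_n\|^{-1}$.

Suppose that $c(S^{n+2}\theta)\ge c_0>0$, with $c(\cdot)$ from Lemma~\ref{lem:full}. By \eqref{eq:transfer}, the line through $\Psi_{n+2}$ is independent of the data of the sites $0,\dots,n+1$, and its law dominates $c_0$ times the angular measure. On $\mathcal B$, the matrix $g_{n+1}g_n$ distorts angles by a factor of at most $(R+1)^4$. Given those data, on $\mathcal B$ the event $\mathcal C$ thus has probability at least $c_0(R+1)^{-4}\|P_n\|^{-1}$. With \eqref{eq:A} and \eqref{eq:norms},
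\begin{equation}\label{eq:prob}
 \PP(\mathcal A\cap\mathcal B\cap\mathcal C)\ge c_1(4C_1)^{-m}\mathbf Z_m(\theta),\qquad c_1:=\frac{c_0\beta^2}{4(R+1)^4}.
\end{equation}

On this event, the component of $\Psi_n$ orthogonal to $e_*$ has length at most $\|\Psi_n\|/\|P_n\|$. Apply $P_jP_n^{-1}$ to the two components of $\Psi_n$ separately. For $j\le n$, \eqref{eq:norms} gives
\begin{equation}\label{eq:profile}
 |\psi_j|\le\frac{\|P_j\|+\|P_nP_j^{-1}\|}{\|P_n\|}\,\|\Psi_n\|\le2(R+1)^\ell\Big(\frac{C_1}{\kappa}\Big)^m\|\Psi_n\| .
\end{equation}
Since $|W_n|\le R$, we also have
\begin{equation}\label{eq:exit}
 \|\Psi_n\|^2\le(R+1)^2(\psi_n^2+\psi_{n+1}^2).
\end{equation}

\smallskip\noindent\emph{Step 5: Choice of $\theta$.}
By Birkhoff's theorem for $S^\ell$, the set
\[
 \Xi':=\Big\{\theta:\ \lim_{m\to\infty}\tfrac1m\log\mathbf Z_m(\theta)\ge\int\log Z_N\,dp\Big\}
\]
is $S^\ell$-invariant and has positive measure. Apply Lemma~\ref{lem:pliss} on $\Xi'$ with $T=S^\ell$, $a=\log q$, $b'=b\ell$, and $m+1$ in place of $m$. It gives a subset of $\Xi'$ of measure at least $p_0:=p(\Xi')/(b\ell+1)$ on which $q_{i\ell}\le e^{m+1}q_{(m+1)\ell}$ for all $i\le m$. On this subset \eqref{eq:qstep} implies
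\begin{equation}\label{eq:record}
 \max_{1\le j\le n}q_j\le e^{2b\ell+m+1}\min\{q_{n+1},q_{n+2}\}.
\end{equation}
The subset depends on $m$ and $\eta$, but $p_0$ does not. We now discard three sets of $\theta$, each of measure less than $p_0/4$.

First, fix $c_0>0$ with $p(c<c_0)<p_0/4$, and discard the $\theta$ with $c(S^{n+2}\theta)<c_0$.

Second, by \eqref{eq:Z}, for all large $m$ we have $\mathbf Z_m\ge K^{-mN}e^{m\delta N/4}$ on $\Xi'$ outside a set of measure less than $p_0/4$. Discard that set. For the remaining $\theta$, the right side of \eqref{eq:prob} is at least
\[
 \pi_m:=c_1(4C_1)^{-m}K^{-mN}e^{m\delta N/4}.
\]

Third, $\psi_j^\eta\to\psi_j\ne0$ almost surely as $\eta\downarrow0$. Given $m$, we can therefore choose $\eta$ such that, outside a set of $\theta$ of measure less than $p_0/4$,
\begin{equation}\label{eq:eta}
 \tfrac12|\psi_j|\le|\psi_j^\eta|\le2|\psi_j|\quad\text{for all }j\le n+1
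\end{equation}
with probability at least $1-\pi_m/2$. Discard the exceptional set.

A set of $\theta$ of positive measure remains on which \eqref{eq:record} holds. Fix one such $\theta$.

\smallskip\noindent\emph{Step 6: Contradiction.}
With probability at least $\pi_m/2$, the event $\mathcal A\cap\mathcal B\cap\mathcal C$ occurs and \eqref{eq:eta} holds. By \eqref{eq:exit}, the numerator in \eqref{eq:flux} is then at least
\[
 \tfrac14(R+1)^{-2}\,\|\Psi_n\|^2\min\{q_{n+1},q_{n+2}\}.
\]
By \eqref{eq:profile} and tameness, the terms with $j<n$ in the denominator sum to at most
\[
 16\,nK(R+1)^{2\ell}(C_1/\kappa)^{2m}\,\|\Psi_n\|^2\max_{1\le j\le n}q_j .
\]
By \eqref{eq:record}, the fraction in \eqref{eq:flux} is thus at least $c_2m^{-1}e^{-m}(\kappa/C_1)^{2m}$, for some $c_2>0$. Lemma~\ref{lem:flux} and \eqref{eq:N} now yield
\[
 K^{-m(N+2)}\ \ge\ \frac{c_1c_2}{2m}\,K^{-mN}\Big(\frac{e^{\delta N/4}\kappa^2}{4eC_1^3}\Big)^m\ \ge\ \frac{c_1c_2}{2m}\,K^{-mN}.
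\]
This is false for large $m$. Hence no $E\in I$ is resonant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For small $\lambda\ne0$, the potential $v=\lambda\omega$ satisfies \eqref{eq:small} for the compact set $\overline O$. This gives purity.

For \eqref{eq:incl} it remains to locate the spectrum. Let $E\in\Sigma$, $t\in\operatorname{supp}\omega_0$ and $\varepsilon'>0$. By ergodicity there is $l$ such that, for almost every $\theta$ and infinitely many $k\ge2$, some unit vector $u$ supported in $[k,k+l]$ satisfies $\|(H(\theta)-E)u\|<\varepsilon'$. For $|x|=k-1$, define $f(y):=K^{-(|y|-|x|)/2}u_{|y|}$ on $\T_x$, and $f:=0$ elsewhere. Then $\|f\|=1$ and $\|(\widehat H(\theta)-\sqrt KE)f\|<\sqrt K\varepsilon'$. There are infinitely many such functions with disjoint supports of bounded size. Almost surely, $|\omega_y-t|<\varepsilon'$ throughout one of these supports. Thus $\sqrt KE+\lambda t\in\sigma(\widehat H_\lambda)$ almost surely. Taking a countable dense set of pairs $(E,t)$ gives \eqref{eq:incl}.

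Finally, let $I'$ be a compact subset of the Borel set $I$, and choose $O\supset\sqrt KI'$. For small $\lambda$, \eqref{eq:incl} gives $\sigma_{\rm ac}(\widehat H_\lambda)\supseteq\sqrt KI'+\lambda t$. Continuity of translations in $L^1$ and inner regularity of Lebesgue measure give \eqref{eq:stab}.
\end{proof}

\begin{remark}
The assumptions $I\subset\mathcal D$ and \eqref{eq:small} entered only through Lemma~\ref{lem:prune}. If $v$ is bounded, the conclusion of that lemma holds without them at every $E$ with
\[
 |E|+\sqrt K\|U\|_\infty+\|v\|_\infty<K-1 .
\]
Indeed, equal division in \eqref{eq:sol} then reduces $\max\{|\phi(x)|,|\phi(x_-)|\}$ by a fixed factor every two steps. So \eqref{eq:block} holds for large $L$ and all values of $v$, with a constant $\Lambda<1$. In particular, for bounded disorder with a density, the \emph{entire} spectrum is almost surely purely AC whenever $2\sqrt K(1+\|U\|_\infty)+2\|v\|_\infty<K-1$.
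\end{remark}

\end{document}
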